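# Anomalous dimension of the cubic fixed point in three dimensions: Conformal perturbation theory and the long-range Heisenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the difference $\Delta\eta=\eta_{cubic}-\eta_{O(3)}$ between the anomalous dimensions at the cubic and the Heisenberg fixed point in three dimensions. We derive a relation that expresses $\Delta\eta$ through properties of $O(3)$-invariant models alone. It involves the exponent $Y_4$ of the cubic perturbation, its structure constant, and the slope of $Y_4$ in the long-range Heisenberg model at the crossover to short-range behavior. The relation is obtained to next-to-leading order in $Y_4$. Its leading term is verified to two orders of the $\epsilon$ expansion. Inserting published data, we find $\Delta\eta=8(3)\times10^{-6}$. This is more than ten times more accurate than the Monte Carlo result $-1\times10^{-5}\lesssim\Delta\eta\lesssim7\times10^{-5}$, and it determines the sign. It follows that $\eta_{cubic}=0.03785(5)$.

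## I. INTRODUCTION

In a magnet with a cubic crystal structure, the rotational symmetry of the three-component order parameter is only approximate. The effect of this anisotropy on the critical behavior has been studied since Ref. [1]; for a review see Ref. [2]. Perturbation theory [3–5], the conformal bootstrap [6] and Monte Carlo simulations [7,8] now agree that it is weakly relevant. The stable fixed point therefore has only cubic symmetry, but it lies very close to the Heisenberg one.

The most accurate results are due to Hasenbusch. For the exponent of the cubic perturbation and the correction exponent of the cubic fixed point he finds [7,8]

$$Y_4=0.0142(6),\qquad Y_4-\omega_2=0.00081(7).\tag{1}$$

His simulations resolve the difference between the two values of $\nu$. For $\eta$ they give only [7]

$$-1\times10^{-5}\lesssim\Delta\eta\lesssim7\times10^{-5}.\tag{2}$$

The six-loop expansion in $d=3$ gives $\Delta\eta=-0.0001(1)$ [9]. Rong and Su [10] computed shifts of scaling dimensions that are linear in $Y_4$. The shift of $\eta$ starts at second order, and they left it open. It is given by an integrated four-point function that is not known.

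In the present work we avoid computing this integral. We show that it also controls the dependence of $Y_4$ on the range of the interaction in the *isotropic* model. That dependence can be estimated, since the long-range model has a perturbative expansion in $d=3$ and Eq. (1) fixes its endpoint.

We build on the theory of the long-range to short-range crossover of Behan, Rastelli, Rychkov and Zan [11]. We also use the result of Fraser-Taliente [12] that local fixed points extremize the sphere free energy along long-range lines of fixed points. The free energies of the long-range $O(N)$ and cubic models were computed perturbatively in Ref. [13], and long-range expansions were used for short-range exponents in Ref. [14]. To our knowledge, the relation (10) below and the resulting estimate are new. No new simulations enter. As usual in this field, the errors attached to extrapolated series are estimates and not rigorous bounds.

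The paper is organized as follows. Section II introduces the models. In Sec. III we derive the relation, and in Sec. IV we test it near four dimensions. Section V contains the estimates for $N=3$. We then compare with the literature and conclude.

## II. THE MODELS AND THEIR CONFORMAL DATA

We consider

$$\mathcal H=\int d^dx\left\{\tfrac12\phi_a\left[(-\partial^2)^{\sigma/2}+r\right]\phi_a+\tfrac1{4!}\lambda_{abcd}\,\phi_a\phi_b\phi_c\phi_d\right\},\qquad \lambda=xE+vT,\tag{3}$$

where $E_{abcd}=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$ and $T=\delta_{abcd}-E/(N+2)$. The tensor $T$ is traceless, and $T_{acde}T_{bcde}=\theta\,\delta_{ab}$ with $\theta=(N-1)/(N+2)$.

The short-range model has $\sigma=2$. For $d/2<\sigma<\sigma^*=2-\eta$ there are long-range fixed points with $\Delta_\phi=(d-\sigma)/2$ [15]. We assume, as is standard, that all these fixed points are conformally invariant.

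For the crossover we use the following description [11]. Take the short-range fixed point, and add a Gaussian field $\chi_a$ of dimension $(d+\sigma)/2$. Normalize both fields to unit two-point functions and perturb by $h\int\phi_a\chi_a$. With $l$ the logarithm of the length scale,

$$\frac{dh}{dl}=\delta h-\beta_3h^3+\dots,\qquad \delta=\frac{\sigma^*-\sigma}{2}.\tag{4}$$

The long-range fixed point is located at $h^{*2}=\delta/\beta_3+O(\delta^2)$. This applies to the $O(N)$-invariant and to the cubic fixed point, each with its own $\sigma^*$.

At the $O(N)$-invariant fixed point, let $M\propto T_{abcd}\phi_a\phi_b\phi_c\phi_d$ be the normalized cubic perturbation. Its dimension is $d-Y$, and its structure constant is $C=C_{MMM}$. Both depend on $\sigma$. Unless an argument is given, they are taken at $\sigma^*$, so that $Y=Y_4$. A prime denotes the derivative with respect to $\sigma$ at fixed $d$ and $N$, taken from the long-range side.

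We also need the normalized operators $X\propto\phi_1^2-\phi_2^2$ and $Z\propto\phi_1\phi_2$. A perturbation $g\int M$ splits their dimensions by

$$\Delta_X-\Delta_Z=S_d\,D\,g+O(g^2),\qquad D=C_{XXM}-C_{ZZM},\tag{5}$$

where $S_d=2\pi^{d/2}/\Gamma(d/2)$.

## III. CONFORMAL PERTURBATION THEORY

### A. The free energy along a short flow

Perturb a three-dimensional fixed point by $g_0\int M$. On the unit sphere, $F=-\ln Z$ changes by $-I_2g_0^2/2+I_3g_0^3/6+\dots$, where [16]

$$I_2=\frac{4^Y\pi^{7/2}\,\Gamma(Y-\frac32)}{4\,\Gamma(Y)},\qquad I_3=\frac{4\pi^6C\,\Gamma(\frac{3Y-3}2)}{\Gamma(\frac{1+Y}2)^3}.$$

Let $K=\pi^4/3$ and $b=2\pi C$. Using $\psi(\frac12)=\psi(1)-2\ln2$, we get $I_2=KYA^2$ and $I_3=8KbA^3[1+O(Y^2)]$, with the same factor

$$A=1+\tfrac Y2\left[\psi(-\tfrac32)-\psi(\tfrac12)\right]+O(Y^2).$$

Define the renormalized coupling by $Ag_0=g+bg^2/Y+\dots$. Then

$$\frac{dg}{dl}=Yg-bg^2-cg^3+\dots,\qquad F-F_0=K\left[-\frac Y2g^2+\frac b3g^3+\frac c4g^4+\dots\right].\tag{6}$$

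The quartic coefficient of $F$ is fixed by stationarity at the infrared fixed point, where the one-point function of the perturbation vanishes. See Ref. [12] for a calculation to this order.

Set $\kappa=-c/b^2$. Evaluating Eq. (6) at the fixed point $g^*=Y/b+\dots$ gives

$$\omega_2=Y-\kappa Y^2+\dots,\qquad \Delta F=-\frac{KY^3}{6b^2}\left[1+\tfrac32\kappa Y+O(Y^2)\right].\tag{7}$$

If $b=0$ by symmetry, one gets instead $\Delta F=-KY^2/(4c)$.

### B. The difference of the anomalous dimensions

Let $\Delta F(\sigma)$ be the free energy of the long-range cubic fixed point minus that of the long-range Heisenberg fixed point. We compute its derivative in two ways.

First, reach each of the two fixed points from its short-range counterpart by the flow (4). The normalized operator is $\phi_a\chi_a/\sqrt N$. It has $b=0$, because it is odd in $\chi$, and $c=\beta_3/N$. For $i=cubic$ or $O(N)$ we therefore have

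$$F_i(\sigma)=F_i^{SR}+F_\chi(\sigma)-\frac{KN\delta_i^2}{4\beta_{3,i}}+O(\delta_i^3).\tag{8}$$

This is the extremum property of Ref. [12]. The contribution $F_\chi$ of the Gaussian field cancels in the difference.

We differentiate at $\sigma=2-\eta_{cubic}$, where $\delta_{cubic}=0$ and $\delta_{O(N)}=\Delta\eta/2$. If the latter is negative, Eq. (8) is continued in $\delta$. Since $\delta_i'=-1/2$,

$$\Delta F'=-\frac{KN}{8\beta_3}\,\Delta\eta\,\left[1+O(\Delta\eta)\right],\tag{9}$$

where $\beta_3$ belongs to the $O(N)$-invariant fixed point.

Second, connect the two long-range fixed points by the flow of $g$. Then $\Delta F(\sigma)$ is given by Eq. (7), with $Y(\sigma)$ and $C(\sigma)$. Equating the two derivatives gives our main relation,

$$\boxed{\;\Delta\eta=\frac{\beta_3\,Y^2}{N\pi^2C^2}\left[\,Y'\,(1+2\kappa Y)-\frac23\,Y\,\frac{C'}{C}+O(Y^2)\right].\;}\tag{10}$$

### C. Derivation from the four-point function

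The leading term of Eq. (10) can be derived without the free energy, and for general $d$.

Let $P$ and $O$ be normalized scalar primaries with $\Delta_O=d$ and $C_{PPO}=0$. At second order, the perturbation $g\int O$ shifts $\Delta_P$ by $-\frac12S_d\,g^2J(P,O)$. Here

$$J(P,O)=\int d^dx\,\langle P(0)\,O(x)\,O(e)\,P(\infty)\rangle_c,\qquad |e|=1,$$

and power divergences are discarded; see for example Ref. [17].

Take $P=\phi_a\chi_a/\sqrt N$ and $O=M$, at $\delta=Y=0$. All four operators then have dimension $d$, so the integral over all four positions is conformally invariant. One obtains $J$ by dividing out the conformal group, that is, by fixing any three of the points. Hence

$$J(P,M)=J(M,P).$$

This is the gradient property of the flow at this order [12,17].

A logarithmic divergence could spoil the argument, but none occurs. The only scalars of dimension $d$ are $P$ and $M$, and $C_{PPM}=C_{PMM}=0$ by symmetry. The stress tensor drops out of the angular integral. The remaining divergences have non-integer powers and leave no finite ambiguity.

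Write $B=-S_dJ/2$. The field $\chi$ is decoupled at $h=0$, so the shift of $\Delta_P$ is that of $\Delta_\phi$. Thus

$$\Delta\eta=2Bg^{*2},\qquad Y(\sigma)=Y-NBh^{*2}.$$

With $h^{*2}=(\sigma^*-\sigma)/(2\beta_3)$ we get $Y'=NB/(2\beta_3)$, and therefore

$$\Delta\eta=\frac{4\beta_3}{N}\,Y'\,g^{*2},\qquad g^*=\frac{2Y}{S_dC}.\tag{11}$$

For $d=3$ this is the leading term of Eq. (10).

These formulas also justify the use of the short-range values of $Y$ and $\kappa$ in Eq. (10). At $\sigma=2-\eta_{cubic}$, the exponent is $Y-Y'\Delta\eta$. In the long-range model, eliminating $h^2=(\delta-Bg^2)/\beta_3$ shifts $\kappa$ by $NB^2/(\beta_3b^2)=Y'\Delta\eta/Y^2$. The two effects cancel in the product $Y^2(1+2\kappa Y)$.

### D. The coefficient $\beta_3$

The Fourier transform of $|x|^{-2\Delta}$ is $w(\Delta)|p|^{2\Delta-d}$, where

$$w(\Delta)=\pi^{d/2}\,2^{d-2\Delta}\,\frac{\Gamma(d/2-\Delta)}{\Gamma(\Delta)}.$$

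Define $q(\Delta)=-w(\Delta)w(d-\Delta)$.

Integrate out $\chi$ and multiply the Dyson equation at the long-range fixed point by the propagator $G$. Close to $\sigma^*$ this gives

$$1=q(\Delta_\phi)\,h^{*2}+\rho(\sigma),$$

where $\rho=-\Sigma G$ is a pure number and $\Sigma$ is the self-energy. It follows that $\rho(\sigma^*)=1$ and $\beta_3=q/(2\rho')$.

The self-energy integral has a pole at $\sigma=2$; compare Ref. [18]. We separate it by writing $\rho=\eta_0(\sigma)/(2-\sigma)$, so that $\eta_0(\sigma^*)=\eta$. Then

$$\beta_3=\frac{\eta\,q(\Delta_\phi)}{2\,(1+\eta L)},\qquad L=\frac{\eta_0'}{\eta_0}.\tag{12}$$

Since $\eta$ is small, only a rough value of $L$ is needed.

## IV. PERTURBATIVE EXPANSIONS

### A. The exponent $Y$ in the long-range model

Let $\epsilon_L=2\sigma-d$. The three-loop $\beta$ function for a general quartic coupling is given in Eqs. (2.2) and (2.3) of the addendum of Ref. [19]. Inserting $\lambda=xE+vT$ and keeping terms linear in $v$ gives the factors in Table I.

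**Table I.** Group factors, with the graphs labeled as in Ref. [19]. A symmetrized graph with $n$ vertices equals $\frac13G_0\,x^nE+G_4\,x^{n-1}vT$.

| graph | number of terms | $G_0$ | $G_4$ |
|---|---|---|---|
| $D$ | 3 | $N+8$ | $4$ |
| $S$ | 6 | $5N+22$ | $N+14$ |
| $U$ | 6 | $N^2+20N+60$ | $8N+48$ |
| $T$ | 3 | $3N^2+22N+56$ | $4N+40$ |
| $I_1$ | 12 | $N^2+20N+60$ | $6N+44$ |
| $I_2$ | 6 | $3N^2+22N+56$ | $N^2+6N+40$ |
| $I_3$ | 3 | $3(N+2)(N+8)$ | $12(N+2)$ |
| $I_4$ | 1 | $3(5N+22)$ | $4(N+14)$ |

The graph $I_3$ and the sum $J_0$ of Ref. [19] cancel in $Y$. With $R=N^2+2N+24$, we obtain

$$Y=\frac{N-4}{N+8}\,\epsilon_L-\frac{6\alpha R}{(N+8)^3}\,\epsilon_L^2+\left[\frac{12Q_0/(N+8)-Q_4-3\alpha_2R}{(N+8)^3}+\frac{24\alpha^2R\,(5N+22)}{(N+8)^5}\right]\epsilon_L^3+\dots,\tag{13}$$

$$Q_0=4\alpha_1(N^2+20N+60)+\alpha_2(3N^2+22N+56)+\alpha_3(5N+22),$$

$$Q_4=24\alpha_1(3N+22)+12\alpha_2(N+10)+4\alpha_3(N+14).$$

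The constants are

$$\alpha=2\psi(d/4)-\psi(d/2)-\psi(1),\qquad \alpha_1=\tfrac12(3\alpha^2+\Psi),\qquad \alpha_2=\tfrac12(\alpha^2-\Psi),$$

where $\Psi=\psi_1(1)-\psi_1(d/2)$ and $\psi_1$ is the trigamma function. The tetrahedron gives $\alpha_3=30.10262$ for $d=3$ [19] and $\alpha_3=12\zeta(3)$ for $d=4$.

For $d=3$ we have $\alpha=-1.630996$, $\alpha_1=4.345288$ and $\alpha_2=0.975008$. The exponent at $N=3$, and the value $N_c$ at which $Y$ vanishes, are

$$Y=-\frac{\epsilon_L}{11}+0.28674\,\epsilon_L^2-0.72512\,\epsilon_L^3+\dots,\qquad N_c=4-3.26199\,\epsilon_L+7.1140\,\epsilon_L^2+\dots.\tag{14}$$

The second series reproduces the three-loop column of Table 5 of the addendum of Ref. [19].

### B. A check near four dimensions

We test Eq. (11) in $d=4-\epsilon$, for $N$ infinitesimally close to $N_c$. With $n=N-4$, the short-range fixed point at $N_c$ has [3]

$$n=-2\epsilon+\left(\tfrac52\zeta(3)-\tfrac5{12}\right)\epsilon^2+\dots,\qquad x=\frac{\epsilon}{12}+\frac{17}{288}\epsilon^2+\dots.$$

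Here and below, $x$ and $v$ are minimally subtracted couplings, with a factor $16\pi^2$ absorbed.

**Left side.** In the basis (3) and to order $v^2$, the functions of Ref. [3] read

$$\beta_x=-\epsilon x+(N+8)x^2-3(3N+14)x^3+a_4x^4+\frac{\theta v^2}{N+2}\left[2-\frac{5N+82}{3}x+e_2x^2\right],$$

$$\gamma_\phi=(N+2)\left[\frac{x^2}4-\frac{N+8}{16}x^3+\frac{5(100+18N-N^2)}{64}x^4\right]+\theta v^2\left[\frac1{12}-\frac38x+\frac{5(N+17)}8x^2\right].$$

The highest coefficients are needed only at $N=4$, where $a_4=897+504\zeta(3)$ and $e_2=\frac{1377}2+432\zeta(3)$.

We solve $\beta_x=0$ for the shift of $x$ at order $v^2$ and insert it in $\eta=2\gamma_\phi$. To second order in $n$ and $x$,

$$\frac{\Delta\eta}{2\theta v^2}=\frac n{144}-\frac{n^2}{1728}+\left(\frac13+\frac n{144}\right)x-\left(\frac{13}6+\frac{15}2\zeta(3)\right)x^2,$$

and hence

$$\frac{\Delta\eta}{2\theta v^2}=\frac{\epsilon}{72}\left[1-\left(\frac52\zeta(3)+\frac18\right)\epsilon+O(\epsilon^2)\right].\tag{15}$$

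**Right side.** We first relate $g$ to $v$. The general three-loop anomalous dimension of quadratic operators [20] gives

$$\Delta_X-\Delta_Z=s\,v,\qquad s=1-4x+\frac{27N+438}{8}x^2+\dots.\tag{16}$$

The four three-loop graphs have weights $\frac12,\ 4,\ -\frac12,\ -\frac38$ and group factors $N+14,\ N+14,\ 12,\ 3(N+2)$.

In the free theory $D^2=6/(N\theta)$. At first order, the interaction joins one leg of each of the two bilinears. Each of the four pairs of legs gives the factor $1-x$ that also multiplies $C_{\phi\phi X}$ [21]. Therefore $D$ acquires the factor $1-4x$, which cancels that of $s$ in Eq. (5). We find $S_d^2g^2=N\theta v^2/6$, up to relative order $\epsilon^2$. Equation (11) thus predicts

$$\frac{\Delta\eta}{2\theta v^2}=\frac{\beta_3Y'}{3S_d^2}.\tag{17}$$

In Eq. (12), $\eta q/2=S_d^2\,(d-2)/(4d)$ up to relative order $\eta$. At leading order $\eta_0\propto\epsilon_L^2$, so that $\eta L=4\eta/\epsilon=\epsilon/12$. Hence

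$$\frac{\beta_3}{S_d^2}=\frac18\left(1-\frac\epsilon3\right).$$

Next we use Eq. (13) with $\alpha=-1-\epsilon/2$ and $\epsilon_L=\epsilon-\epsilon^2/24$. It gives

$$\frac{\partial Y}{\partial N}=\frac{\epsilon}{12}\left(1+\frac5{24}\epsilon\right),\qquad \frac{\partial N_c}{\partial\epsilon_L}=-2+5\zeta(3)\,\epsilon.$$

Therefore

$$Y'=-2\,\frac{\partial Y}{\partial N}\frac{\partial N_c}{\partial\epsilon_L}=\frac\epsilon3\left[1-\left(\frac52\zeta(3)-\frac5{24}\right)\epsilon\right].$$

Inserting these results in Eq. (17) reproduces both terms of Eq. (15) exactly. The left side involves the four-loop anomalous dimension of the short-range cubic model, which is not used on the right side.

## V. ESTIMATES FOR $N=3$

We use Eq. (1) and $\eta_{O(3)}=0.03784(5)$ [22]. The crossover is then at $\epsilon_L^*=1-2\eta=0.92432$. Equations (1) and (7) give $\kappa Y=0.057(5)$.

### A. The coefficient $\beta_3$

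For $N=3$ we have $\eta q/2=14.10$. The quantity $L$ is known in two other cases.

- For $N=1$, the bootstrap value $\beta_3=12.26(3)$ [11], together with $\eta q/2=14.06$ at $\eta=0.036298$, gives $L=4.05$.
- For large $N$, the one-loop self-energy gives $\rho=(2/N)\,q(\Delta_\phi)/q(2\Delta_\phi)$. This reproduces $\eta=8/(3\pi^2N)$ and gives $L=7/6$.

Taking $L$ for $N=3$ to lie between these values, we get

$$\beta_3=12.9(7).\tag{18}$$

### B. The structure constant $C$

Rong and Su give structure constants in units of $\sqrt3\,\lambda_{\phi\phi s}=0.908$ [6,10]. Their Table III has $r_{ttt_4}=5.576$ and $7.34\le r_{t_4t_4t_4}\le11.68$. With their Eqs. (2.17) and (2.18), this translates to

$$D=1.541,\qquad 1.06\le C\le1.69.\tag{19}$$

The accurate value of $D$ allows us to narrow the range of $C$. Write the flow along the slow direction as $dv/dl=Yv-b_vv^2$. Equations (5), (6) and (16) then imply

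$$C=\frac{2D\,b_v}{s},$$

up to a correction of relative order $Y$.

Aharony, Entin-Wohlman and Kudlis resummed the six-loop coefficients of

$$\frac{dv}{dl}=Yv+b_{11}\,v\,\delta u+\tfrac12b_{02}\,v^2.$$

They find $b_{11}=-1.854(15)$ and $b_{02}=-2.971(18)$ [23]. The traceless direction is $\delta u=-3v/5$, so $b_v=0.373(13)$. The same resummation overestimates the exponent $\omega$ by 5% compared with Ref. [22]. We therefore double the error of $b_v$.

For $N=3$, Eq. (16) gives $s=1-0.3636\,\epsilon+0.3288\,\epsilon^2+\dots$. The $[1/1]$ Padé and Padé-Borel approximants give $0.809$ and $0.790$ at $\epsilon=1$. We take $s=0.80(3)$ and obtain

$$C=1.44(11),\tag{20}$$

which lies inside the range (19).

The derivative $C'$ enters only a small correction. At $\sigma=3/2$, Wick's theorem gives $C^2=216(N-2)^2/[N(N-1)(N+2)]$, that is, $C=2.68$. Interpolating $1/C$ linearly in $\sigma$ gives $C'/C=-1.0$ at $\sigma^*$. Interpolating $\ln C$ gives $-1.35$. We take $C'/C=-1.0(5)$.

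### C. The slope $Y'$

The series (14) alone are too short to be evaluated at $\epsilon_L^*$. However, their values at that point are known, and we impose them as constraints. We do this in two ways.

**Analysis of $Y$.** Write $Y=-\epsilon_L/11+0.28674\,\epsilon_L^2\,f(\epsilon_L)$. Then $f=1-2.5288\,\epsilon_L+\dots$ and $f(\epsilon_L^*)=0.401$. With $p=-d\ln f/d\ln\epsilon_L$ at the endpoint,

$$Y'=\frac2{\epsilon_L^*}\left[Y+0.0982\,(1-p)\right].$$

**Analysis of $N_c$.** Write $Y=a\,(3-N_c)$. The short-range exponents $Y_4=-0.108(6)$ and $0.125(5)$ for $N=2$ and $4$ [24], interpolated quadratically with Eq. (1), give $a=0.117(4)$ and $N_c=2.879(7)$ at $\epsilon_L^*$.

Now set $N_c=4-3.26199\,\epsilon_L\,f(\epsilon_L)$. Then $f=1-2.1809\,\epsilon_L+\dots$ and $f(\epsilon_L^*)=0.372$, and

$$Y'=\frac2{\epsilon_L^*}\left[a\,(4-N_c)(1-p)+Yt\right],\qquad t=\frac{d\ln a}{d\ln\epsilon_L}.$$

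Equation (14) gives $11a/\epsilon_L=1+0.108\,\epsilon_L+1.21\,\epsilon_L^2+\dots$, and the endpoint value is $1.39$. Letting the excess over one grow with an effective power between $1/2$ and $2$ gives $t=1.35(21)$. This error changes $Y'$ by only $0.007$.

Table II gives the results for four forms of $f$. The first three match both the initial slope and the endpoint value. The last one ignores the three-loop coefficient.

**Table II.** Constrained estimates of $Y'$.

| $f$ | $p$ (from $Y$) | $Y'$ | $p$ (from $N_c$) | $Y'$ |
|---|---|---|---|---|
| $(1+c_1\epsilon_L)/(1+c_2\epsilon_L)$ | 0.383 | 0.162 | 0.527 | 0.176 |
| $1/(1+c_1\epsilon_L+c_2\epsilon_L^2)$ | 0.261 | 0.188 | 0.507 | 0.182 |
| $(1+c_1\epsilon_L)^{-c_2}$ | 0.447 | 0.148 | 0.557 | 0.168 |
| $1/(1+c_1\epsilon_L)$ | 0.599 | 0.116 | 0.628 | 0.147 |

Our estimate

$$Y'=0.155(40)\tag{21}$$

covers all eight values. The positive sign is natural: $Y(\sigma)$ is negative just above $\sigma=3/2$ and has become positive at $\sigma^*$.

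### D. The critical exponent $\eta$

The prefactor in Eq. (10) is $4.24\times10^{-5}$, and the bracket is $0.173+0.009=0.182$. This gives $\Delta\eta=7.7\times10^{-6}$.

The relative errors are 25% from the bracket, 15% from $C$, 8% from $Y$ and 5% from $\beta_3$. The next-to-leading terms contribute 15% of the result, so we expect the omitted ones to contribute a few percent. Adding the errors in quadrature gives $2.4\times10^{-6}$. We quote

$$\boxed{\;\eta_{cubic}-\eta_{O(3)}=8(3)\times10^{-6}.\;}\tag{22}$$

Shifting all inputs by their errors in the same direction gives $4\times10^{-6}\lesssim\Delta\eta\lesssim1.3\times10^{-5}$. If in addition we replace Eq. (20) by the full bootstrap range (19), we get $3\times10^{-6}\lesssim\Delta\eta\lesssim2.1\times10^{-5}$. Even this interval excludes zero and is more than four times narrower than Eq. (2).

Combining Eq. (22) with the Heisenberg value of Ref. [22], we obtain

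$$\eta_{cubic}=0.03785(5).\tag{23}$$

The error is now entirely that of $\eta_{O(3)}$.

## VI. COMPARISON WITH RESULTS GIVEN IN THE LITERATURE

**Table III.** Estimates for the cubic fixed point with $N=3$ in three dimensions.

| Ref. | method | $\eta_{cubic}$ | $10^6\,\Delta\eta$ |
|---|---|---|---|
| [4,9] | six loops, $d=3$ | 0.0333(26) | $-100(100)$ |
| [5] | six loops, $\epsilon$ expansion | 0.036(3) | |
| [7] | Monte Carlo | 0.03782(13) | $-10$ to $70$ |
| this work | Eq. (10) | 0.03785(5) | $8(3)$ |

Our result lies within the Monte Carlo interval (2), and its error interval is about 13 times narrower. The two ratios of susceptibilities from which Eq. (2) was obtained give $\Delta\eta=4(3)\times10^{-5}$ and $2(3)\times10^{-5}$ [7]. These ratios are not used in our analysis, and both are compatible with Eq. (22) at the level of about one error bar.

The central value of Ref. [9] has the opposite sign, but its error is as large as the value. The recent fuzzy sphere study [25] takes $\Delta_\phi$ from Ref. [7] as an input and gives no estimate of $\Delta\eta$.

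## VII. SUMMARY AND CONCLUSIONS

The shift of $\eta$ under the cubic perturbation and the shift of $Y_4$ under a weak long-range interaction are governed by the same integrated four-point function. This leads to Eq. (10), which contains the first two orders in $Y_4$. We derived its leading term in two ways and verified it to two orders near four dimensions.

For $N=3$ we find $\eta_{cubic}-\eta_{O(3)}=8(3)\times10^{-6}$. The cubic exponent is thus the larger one, and the two agree to about two parts in $10^4$. Any future determination of $\eta_{O(3)}$ carries over to the cubic fixed point with an additional error of only $3\times10^{-6}$.

We have not improved the estimates of $\nu$, nor those for $N=4$, where $Y_4$ is too large for the expansion used here. The error of Eq. (22) is dominated by $Y'$ and $C$. Both are properties of $O(3)$-invariant models. In particular, $Y'$ could be obtained from simulations of the long-range Heisenberg model, where $Y$ changes by about $0.01$ between $\sigma=1.9$ and $\sigma^*$.
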